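\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\rcut}{\widehat{\mathcal{C}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{BCJ Relations Between Box, Triangle, and Bubble Coefficients\\ in One-Loop QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known BCJ relations for one-loop QCD coefficients connect different
orderings of the same cut. We combine the tree-level relations with
power counting to connect cuts with different numbers of propagators,
for any number $n$ of gluons. For a supersymmetric loop, every triangle
and bubble coefficient becomes an explicit linear combination of
quadruple cuts. For the remaining scalar loop, rational terms included,
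a cut with $m_j$ gluons at its corners contains only $\prod_j(m_j-2)!$
new numbers, in place of $\prod_j(m_j-1)!$ independent functions of the
loop momentum. The number of independent triangle parameters falls from
order $(n-1)!\ln^2 n$ to $2(n-2)!$ at large $n$. We show that BCJ
relations and power counting allow no further reduction.
\end{abstract}

\maketitle

\section{Introduction}

The number of color orderings in a multi-gluon amplitude grows
factorially, so linear relations among them are valuable. At tree level,
the Kleiss--Kuijf relations~\cite{KK} and the Bern--Carrasco--Johansson
(BCJ) relations~\cite{BCJ,BDV,Stieberger,CDF} leave $(n-3)!$ independent
partial amplitudes. At one loop, the unitarity method expresses the
coefficients of box, triangle, and bubble integrals through products of
trees~\cite{BDDK1,BDDK2,BCF,OPP,Forde}, and $D$-dimensional cuts supply
the rational terms~\cite{BernMorgan,GKM,Badger}. The coefficients
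therefore inherit relations from the trees.

Such relations were found for the boxes of $\mathcal N=4$
super-Yang--Mills theory in Ref.~\cite{BDSV}. Chester~\cite{Chester}
obtained them for the boxes, triangles, and bubbles of QCD, and Primo and
Torres Bobadilla~\cite{PTB} extended them to the rational terms. These
relations act within one cut. If its corners carry $m_1,\dots,m_p$
gluons, they leave $\prod_j(m_j-1)!$ independent orderings, which gives
the Stirling-number counts of Ref.~\cite{Chester}. Each of those
orderings must be known as a function of the loop momentum, including the
terms that integrate to zero.

Several other works are close to ours. Boels and Isermann~\cite{BI1,BI2}
showed that permutation sums fall off faster at large loop momentum, and
deduced photon decoupling identities for integral coefficients. Du, Feng,
and Fu~\cite{DFF} derived this fall-off from the BCJ relations. Ochirov,
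Tourkine, and Vanhove~\cite{OTV} studied the relations on single cuts and
counted the independent forward trees. At two loops, BCJ relations have
been used to obtain nonplanar numerators from planar ones~\cite{BMOO}.

In this paper we show that most of the coefficients left independent in
Refs.~\cite{Chester,PTB} are fixed by cuts with more propagators. The BCJ
relations write any cut as a combination, with polynomial coefficients,
of sums that are bounded or vanish at large loop momentum. Such sums are
determined by their poles up to at most a constant, and the residues at
the poles are higher cuts. For $n$-gluon amplitudes with arbitrary
helicities, we find the following.
\begin{enumerate}
\item For supersymmetric loops, no triangle or bubble coefficient is
independent of the quadruple cuts. The relations are
Eqs.~(\ref{eq:tri}), (\ref{eq:node}), and (\ref{eq:bub}). The last one
contains only coefficients of scalar integrals.
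\item For the scalar loop, which completes QCD and contains all rational
terms, a cut is fixed by the cuts with one more propagator and by
$\prod_j(m_j-2)!$ numbers. The product runs over corners with $m_j\ge2$.
\item These numbers cannot be reduced further by BCJ relations and power
counting.
\end{enumerate}

Section~\ref{sec:2} collects the properties of trees and cuts that we
need. Section~\ref{sec:3} derives the relations, counts the remaining
parameters, and proves that the count is sharp. Section~\ref{sec:4} works
through examples, and section~\ref{sec:5} concludes.

\section{From Trees to Cuts}
\label{sec:2}

\subsection{Tree-Level BCJ Relations at a Corner}

A corner of a cut is a tree with two loop legs and a set $J$ of $m$
external gluons, of total momentum $K$. We call the corner massless if
$m=1$ and massive otherwise. The loop momentum entering it has
four-dimensional part $\ell$, with $\ell^2=(\ell+K)^2=\mu^2$.
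Four-dimensional cuts have $\mu^2=0$.

A word $X$ is an ordered list of distinct gluons. It has length $|X|$,
reverse $\bar X$, and total momentum $k_X$. We write
\begin{equation}
s_X=k_X^2,\qquad x_X=2\ell\cdot k_X,\qquad
D_X=(\ell+k_X)^2-\mu^2=x_X+s_X .
\end{equation}
In particular $x_J=-K^2$. For an ordering $P$ of $J$, let
$A(P)=A^{\rm tree}(\ell,P,-\ell-K)$, with all momenta incoming, and
extend $A$ linearly to sums of words. The shuffle $X\sh Y$ is the sum of
all words that interleave $X$ and $Y$ while keeping the order within
each. We also need the weighted shuffle
\begin{equation}
S(X,Y)=\sum_{\sigma\in X\sh Y}
\Biggl(\;\sum_{\substack{i\in X,\ j\in Y\\ i\ \text{before}\ j\ \text{in}\ \sigma}}
s_{ij}\Biggr)\,\sigma .
\end{equation}
The general BCJ relations~\cite{BDV,Stieberger,CDF} state that
\begin{equation}
D_Y\,A(X\sh Y)+A\bigl(S(X,Y)\bigr)=0
\label{eq:BCJ}
\end{equation}
whenever two nonempty words $X$ and $Y$ partition $J$. They hold for loop
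legs that are gluons, adjoint fermions, or adjoint scalars. For scalars
with $\mu^2\neq0$ they are the massless relations in higher dimensions.

The weighted shuffle obeys three identities:
\begin{gather}
S(X,Y)+S(Y,X)=2k_X\cdot k_Y\;X\sh Y,\label{eq:S1}\\
S(X\sh Z,W)=S(X,W)\sh Z+X\sh S(Z,W),\label{eq:S2}\\
s_P\,P=-\psum_{XY=P}(-1)^{|X|}\Bigl[s_Y\,\bar X\sh Y+S(\bar X,Y)\Bigr].
\label{eq:S3}
\end{gather}
The primed sum runs over all ways of cutting $P$ into a nonempty initial
word $X$ and a nonempty final word $Y$. The first two identities follow
by splitting the sum over pairs $i,j$ in the weight.

To prove the third, let $P=p_1\cdots p_m$ and allow empty words in the
sum. The term $X=\emptyset$ is $s_PP$ and the term $Y=\emptyset$ is zero,
so we must show that the extended sum vanishes. A word that occurs in it
and starts with $p_j$ occurs exactly for $|X|=j-1$ and $|X|=j$. In
passing from the first case to the second, $s_Y$ decreases by
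$\sum_{i>j}s_{p_jp_i}$ and the weight in $S$ increases by the same
amount. The two terms therefore cancel.

\subsection{Unitarity Cuts and Power Counting}

We use the supersymmetric decomposition of the gluon and fermion
loops~\cite{BDDK2},
\begin{equation}
A^{\rm gluon}=A^{\mathcal N=4}-4A^{\rm chiral}+A^{\rm scalar},\qquad
A^{\rm fermion}=A^{\rm chiral}-A^{\rm scalar}.
\end{equation}
The $\mathcal N=4$ part contains only boxes~\cite{BDDK1}. The
$\mathcal N=1$ chiral part is fixed through $\mathcal O(\epsilon^0)$ by
its four-dimensional box, triangle, and bubble coefficients~\cite{BDDK2}.
Rational terms come from the scalar loop.

A $p$-fold cut $\cut(P_1,\dots,P_p)$ is the residue of the integrand on
$p$ propagators, where $P_j$ is the ordering at corner $j$. Up to a phase
that depends only on $p$, it is a product of trees summed over internal
states. It obeys Eq.~(\ref{eq:BCJ}) in each argument, with $\ell$
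replaced by the momentum $\ell_j$ entering that corner. We omit double
cuts with a massless corner, since their integrals are scaleless.

After setting $\mu^2=\ell^2$, the cut conditions are linear in $\ell$ and
define an affine space of dimension $5-p$. Every uncut propagator is a
polynomial of degree one on this space. The cut has simple poles at these
propagators, and its residues are $(p+1)$-fold cuts. All coefficients of
the integrand decomposition, including those that give rational terms,
are linear functions of the cuts with $2\le p\le5$~\cite{OPP,GKM,Badger}.

We take the external momenta to be generic, as usual in integrand
reduction. Thus the invariants $s_X$ with $2\le|X|\le n-2$ and the Gram
determinants of triangles, boxes, and pentagons are nonzero. No six
propagators of one ordering vanish together, and no five do so at
$\mu^2=0$.

We need two power-counting bounds. Let $\ell$ go to infinity on the cut,
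in such a way that $\ell$ and every uncut propagator grow like a
parameter $z$.

For the scalar loop, a massless corner is proportional to
$\varepsilon_j\cdot\ell_j$, where $\varepsilon_j$ is the polarization
vector. We remove these known factors and call the result the reduced cut
$\rcut$. It is the product of the trees at the $q$ massive corners. A
scalar line with $v$ vertices has $v-1$ propagators, and each vertex is
at most linear in $\ell$. Each tree is therefore $\mathcal O(z)$, and
\begin{equation}
\rcut^{\,\rm scalar}=\mathcal O(z^{q}).
\label{eq:pcs}
\end{equation}
For the chiral loop, there is a representation in which a diagram with
$N$ loop propagators has at most $N-2$ powers of $\ell$ in its
numerator~\cite{BDDK2}. Hence, in four dimensions,
\begin{equation}
\cut^{\rm chiral}=\mathcal O(z^{p-2}).
\label{eq:pcc}
\end{equation}

Finally, we recall the four-dimensional integrand
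decomposition~\cite{OPP}. A box has numerator
$d+\tilde d\,w\cdot\ell$, where $w$ is orthogonal to its external
momenta. As in Ref.~\cite{Chester}, we write $d=d^++d^-$, where $d^\pm$
is half of the quadruple cut at one of its two solutions. A triangle has
numerator $c$ plus spurious terms. These vanish when $\ell$ lies in the
plane of the external momenta of the triangle. For the chiral loop, the
spurious part is $\tilde c\cdot\ell$ with $\tilde c$ orthogonal to that
plane, and the bubble numerator is a constant $b$.

\section{One-Loop Relations Between Different Cuts}
\label{sec:3}

\subsection{Three identities for a massive corner}

Let $F_k$ be the span of all shuffles $X_1\sh\cdots\sh X_k$ of $k$
nonempty words that partition $J$. The space $F_1$ contains every
ordering. The first identity is a form of the improved scaling of
Refs.~\cite{BI1,BI2,DFF}.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that a cut, or a reduced
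cut, is $\mathcal O(z^r)$ for all orderings of its corners. If its $j$th
argument lies in $F_{k_j}$ for each $j$, then it is
$\mathcal O(z^{r-\sum_j(k_j-1)})$.}

\medskip\noindent\emph{Proof.} Apply Eq.~(\ref{eq:BCJ}) with
$X=X_1\sh\cdots\sh X_{k-1}$ and $Y=X_k$. By Eq.~(\ref{eq:S2}), $S(X,Y)$
lies in $F_{k-1}$. Since $D_Y$ grows like $z$, passing from $F_{k-1}$ to
$F_k$ lowers the bound by one power. Repeat this at each corner.
\hfill$\square$

\medskip
The second identity goes in the opposite direction. Define
\begin{equation}
A(X|Y)=(-1)^{|X|}A(\bar X\sh Y).
\label{eq:XY}
\end{equation}
By the Kleiss--Kuijf relations this is $A^{\rm tree}(X,\ell,Y,-\ell-K)$,
in which the loop legs are not adjacent. We use the same notation in the
arguments of cuts and coefficients.

\medskip\noindent\textbf{Lemma 2.} \emph{For every ordering $P$ of a
massive corner,}
\begin{equation}
A(P)=\frac1{K^2}\psum_{XY=P}x_Y\,A(X|Y).
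\label{eq:corner}
\end{equation}

\noindent\emph{Proof.} Apply $A$ to Eq.~(\ref{eq:S3}), use
Eq.~(\ref{eq:BCJ}), and note that $D_Y-s_Y=x_Y$. \hfill$\square$

\medskip
Equation~(\ref{eq:corner}) is the familiar fundamental BCJ relation in
which the loop leg is moved, see for example Ref.~\cite{OTV}. What
matters here is that, solved for $A(P)$, it has no $\ell$-dependent
denominator.

The third identity isolates the part of a corner that can survive at
infinity. Fix two gluons $a,e\in J$. For each of the $(m-2)!$ orderings
$\rho$ of the others, define
\begin{equation}
M_\rho=(a\rho)\sh e\ \in F_2 .
\end{equation}

\noindent\textbf{Lemma 3.} \emph{Every $A(P)$ is a linear combination of
the $A(M_\rho)$ and of values of $A$ on $F_3$. The coefficients are
polynomials in $\ell$ and do not depend on the helicities. Their only
denominators are invariants $s_Y$ with $Y\subseteq J$.}

\medskip\noindent\emph{Proof.} Write $\equiv$ for equality up to values
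of $A$ on $F_3$, multiplied by such coefficients. By Lemma 2, it suffices
to treat $A(X\sh Y)$, and we may assume that $e\in Y$.

Suppose that $|Y|\ge2$. Expand $s_YY$ by Eq.~(\ref{eq:S3}) and shuffle
the result with $X$. The terms without $S$ lie in $F_3$. In the other
terms, Eq.~(\ref{eq:S1}) lets us exchange the arguments of $S$ at the
cost of a sign and a term in $F_3$. Each remaining term is therefore of
the form $\pm A(X\sh S(Z,W))$, with $e\in Z$ and $|Z|<|Y|$.
Equations~(\ref{eq:S2}) and (\ref{eq:BCJ}) give
\begin{equation}
A\bigl(X\sh S(Z,W)\bigr)=-A\bigl(S(X,W)\sh Z\bigr)-D_W\,A(X\sh Z\sh W)
\equiv-A\bigl(S(X,W)\sh Z\bigr).
\label{eq:step}
\end{equation}
The word containing $e$ has become shorter. By induction we reach terms
$A(X\sh e)$.

Now let $X=UaV$ with $U$ nonempty. The shuffle $U\sh(aV)$ equals $UaV$
plus words in which $a$ stands further to the left. Since
$U\sh(aV)\sh e$ lies in $F_3$, we can move $a$ to the left until it is
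the first letter. \hfill$\square$

\subsection{BCJ identities for boxes, lower cuts, and rational terms}
\label{sec:general}

We first treat the scalar loop in $D$ dimensions, where one argument
covers boxes, triangles, and bubbles. Let $\pi$ be a partition of the
gluons into $p=2$, $3$, or $4$ corners. Choose a vector $\eta$ orthogonal
to all corner momenta, such that $\eta\cdot k_I\neq0$ for every nonempty
proper subset $I$ of a corner. The line $\ell+z\eta$ then stays on the
cut. Listing only the massive corners, define
\begin{equation}
\kappa_\pi(\rho_1,\dots,\rho_q)=\lim_{z\to\infty}
\rcut(M_{\rho_1},\dots,M_{\rho_q})\Big|_{\ell+z\eta}.
\label{eq:kappa}
\end{equation}

\noindent\textbf{Theorem 1.} \emph{The limit (\ref{eq:kappa}) exists, and
it depends neither on $\ell$ nor on the cyclic order of the corners.
Every reduced cut belonging to $\pi$ is a linear combination of reduced
$(p+1)$-fold cuts and of the $\prod_{j=1}^q(m_j-2)!$ numbers
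$\kappa_\pi$. Consequently, all coefficients of the scalar loop, rational
terms included, are linear in the pentagon cuts and the numbers
$\kappa_\pi$.}

\medskip\noindent\emph{Proof.} A single tree $A(M_\rho)$ is a rational
function on the affine space $x_J=-K^2$. Write $\ell=\ell_0+v$ and expand
at large $v$ in homogeneous rational functions of $v$. By Lemma 1, the
tree is bounded in every generic direction, so no term of positive degree
appears. Its limit along $\ell+z\eta$ is then the term of degree zero
evaluated at $\eta$, for any starting point $\ell$. The reduced cut is a
product of such trees, and reordering the corners only changes their
starting points. This proves the first statement.

Next, apply Lemma 3 at every massive corner. It writes any reduced cut as
a combination, with known polynomial coefficients, of functions
\begin{equation}
B_W(\ell)=\rcut(W_1,\dots,W_q),
\end{equation}
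in which each $W_j$ is either some $M_\rho$ or an element of $F_3$. By
Eq.~(\ref{eq:pcs}) and Lemma 1, $B_W(\ell+z\eta)$ is bounded at large
$z$. It tends to zero if some $W_j$ lies in $F_3$. Otherwise it tends to
one of the numbers $\kappa_\pi$. Call the limit $\kappa_W$ in either
case.

We now use Cauchy's theorem, as in on-shell recursion~\cite{BCFW}. For
uncut propagators $D=(\ell+r_D)^2-\mu^2$, it gives
\begin{equation}
B_W(\ell)=\kappa_W+\sum_D\frac{R_{W,D}(\ell_D)}{D(\ell)},\qquad
\ell_D=\ell-\frac{D(\ell)}{2\eta\cdot r_D}\,\eta .
\label{eq:cauchy}
\end{equation}
Here $R_{W,D}$ is the value of $D\,B_W$ on $D=0$. It is a sum of reduced
$(p+1)$-fold cuts, times the factors $\varepsilon\cdot\ell$ of any new
massless corners. The last statement follows by applying this result for
$p=4$, $3$, and $2$ in turn. \hfill$\square$

\medskip
The cut-constructible part does not need the pentagons.

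\medskip\noindent\textbf{Corollary.} \emph{For suitable null vectors
$\eta$, all four-dimensional triple and double cuts of the scalar loop
are linear in the $d^\pm$ and in the numbers $\kappa_\pi$ with $p=2,3$.}

\medskip\noindent\emph{Proof.} For a three-mass triangle, the
four-dimensional cut is a conic with two points at infinity. Take $\eta$
to be one of them. Each $B_W$ is bounded at both points, so it is fixed
by $\kappa_W$ and by its poles, whose residues are given by the $d^\pm$.

If a corner is massless, the conic is a pair of lines. The factor
$\varepsilon\cdot\ell$ of that corner vanishes on one of them, so the cut
is nonzero on at most one line. Take $\eta$ along that line and use
Eq.~(\ref{eq:cauchy}).

The double cut is a quadric surface with two families of lines. Take a
line $L$ on it with a generic direction $\eta$.
Equation~(\ref{eq:cauchy}) gives $B_W$ on $L$ in terms of triple cuts and
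$\kappa_W$. A generic point of the surface is joined to $L$ by a line of
the other family. On that line $B_W$ is bounded, so it is fixed by its
poles and by its value at the intersection with $L$. \hfill$\square$

\subsection{BCJ triangle identities}

For triangles the relations can be written in closed form. We begin with
three massive corners. The four-dimensional cut is the conic
$\ell=\ell_c+t\eta+\bar\eta/t$, where $\ell_c$ lies in the plane of the
corner momenta and the null vectors $\eta,\bar\eta$ are orthogonal to it.
The coefficient $c$ is the average of the $t^0$ terms in the expansions
of the cut about $t=\infty$ and $t=0$~\cite{Forde}.

Let $\alpha$ denote a choice of splitting $P_j=X_jY_j$ into nonempty
words at each corner. Let $c^\alpha$ be the sum of triangle coefficients
$c(X_1|Y_1,X_2|Y_2,X_3|Y_3)$, defined as in Eq.~(\ref{eq:XY}). Let $\nu$
label the solutions $t_\nu$ of the additional cut conditions $D_\nu(t)=0$,
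and let $d^\alpha_\nu$ be the same sum of the corresponding $d^\pm$.
Finally, split the Laurent polynomial
\begin{equation}
\Pi^\alpha(t)=\prod_{j=1}^3\frac{2\ell_j(t)\cdot k_{Y_j}}{K_j^2}
=\Pi^\alpha_-(t)+\Pi^\alpha_0+\Pi^\alpha_+(t)
\end{equation}
into its negative, zero, and positive powers of $t$.

\medskip\noindent\textbf{Theorem 2.} \emph{For the scalar and chiral
loops, the three-mass triangle coefficients satisfy}
\begin{equation}
c(P_1,P_2,P_3)=\sum_\alpha\left[\Pi^\alpha_0\,c^\alpha+
\sum_\nu d^\alpha_\nu\,
\frac{\Pi^\alpha_+(t_\nu)-\Pi^\alpha_-(t_\nu)}{t_\nu\,D_\nu'(t_\nu)}\right].
\label{eq:tri}
\end{equation}
\emph{For the chiral loop, every $c^\alpha$ vanishes.}

\medskip\noindent\emph{Proof.} Lemma 2 gives
$\cut=\sum_\alpha\Pi^\alpha B^\alpha$, where
$B^\alpha=\cut(X_1|Y_1,X_2|Y_2,X_3|Y_3)$. By Lemma 1, $B^\alpha$ is
bounded at $t=0$ and $t=\infty$. For the chiral loop it vanishes at both
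points, so $c^\alpha=0$. The residue of $B^\alpha$ at $t_\nu$ is
$2d^\alpha_\nu/D'_\nu(t_\nu)$. Therefore
\begin{equation}
B^\alpha(t)=c^\alpha+\sum_\nu\frac{d^\alpha_\nu}{t_\nu D_\nu'(t_\nu)}\,
\frac{t+t_\nu}{t-t_\nu}.
\end{equation}
The constant is $c^\alpha$ because the last fraction has opposite values
at $t=0$ and $t=\infty$. That fraction expands as
$1+2\sum_{k\ge1}(t_\nu/t)^k$ about infinity and as
$-1-2\sum_{k\ge1}(t/t_\nu)^k$ about zero. Multiplying by $\Pi^\alpha$ and
averaging the two $t^0$ terms gives
$\Pi^\alpha_+(t_\nu)-\Pi^\alpha_-(t_\nu)$. \hfill$\square$

\medskip
No spurious triangle coefficient appears in Eq.~(\ref{eq:tri}). For the
scalar loop, the coefficient $c(M_{\rho_1},M_{\rho_2},M_{\rho_3})$ equals
$\kappa_\pi$ plus box terms. The free parameters of a three-mass triangle
can thus be chosen to be these sums of scalar-integral coefficients.

Triangles with a massless corner are known to be fixed by the boxes in
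these loops, through infrared finiteness~\cite{BBCF,Ochirov}. We include
the short derivation. The two lines of the cut meet at a point $\ell_0$,
where the loop momentum entering a massless corner is proportional to the
gluon momentum $k$. The scalar factor $\varepsilon\cdot\ell$ and the
fermion factor $\slashed\ell\slashed\varepsilon(\slashed\ell+\slashed k)$
both vanish there, so the cut vanishes. The spurious box and triangle
terms also vanish at $\ell_0$. Hence
\begin{equation}
c=-\sum_{\rm boxes}\frac{d}{D(\ell_0)},
\label{eq:node}
\end{equation}
where the sum runs over the boxes containing the triangle and $D$ is the
fourth propagator.

\subsection{BCJ bubble identities}

For the chiral loop, the bubbles follow from the triangles alone.
Consider a double cut with corner orderings $P$ and $P'$, where $P$ has
momentum $K$. Label each triangle $\Delta$ containing this cut by its
third propagator $D_\Delta=(\ell+r_\Delta)^2$, and write
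\begin{equation}
(u\cdot v)_\perp=u\cdot v-\frac{(u\cdot K)(v\cdot K)}{K^2}.
\end{equation}
We set $c_\Delta=0$ for orderings in which $\Delta$ does not occur.

\medskip\noindent\textbf{Theorem 3.} \emph{For the chiral loop,}
\begin{equation}
b(P,P')=\frac1{K^2}\psum_{XY=P}\ \sum_\Delta c_\Delta(X|Y,P')\,
\frac{(k_Y\cdot r_\Delta)_\perp}{(r_\Delta\cdot r_\Delta)_\perp}.
\label{eq:bub}
\end{equation}

\noindent\emph{Proof.} The identity is rational in the kinematic
variables, so we may take the momenta real and $K$ timelike. On the
double cut,
\begin{equation}
\cut=b+\sum_\Delta\frac{c_\Delta+\tilde c_\Delta\cdot\ell}{D_\Delta}
+\sum_{\rm boxes}\frac{d+\tilde d\,w\cdot\ell}{D\,D'} .
\label{eq:double}
\end{equation}
We extract $b$ by an average at infinity, following Ref.~\cite{ACK}. Let
$\eta=e_1+ie_2$, with $e_1,e_2$ orthonormal spatial vectors in the rest
frame of $K$. For a function $f$ on the cut, let $\langle f\rangle$ be
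its limit along a line $\ell+z\eta$ on the cut, averaged over rotations
of $\eta$. In the rest of the proof, products of vectors are projected
orthogonally to $K$. The basic average is
\begin{equation}
\left\langle\frac{u\cdot\eta}{r\cdot\eta}\right\rangle=\frac{u\cdot r}{r\cdot r}.
\label{eq:avg}
\end{equation}
It converges absolutely, because $|r\cdot\eta|$ vanishes only like the
distance to two points on the sphere of directions $e_1\times e_2$. It
holds because the part of $u$ orthogonal to $r$ averages to zero under
rotations about $r$. Since $\tilde c_\Delta\cdot r_\Delta=0$, we have
$\langle\cut\rangle=b$. By Lemma 2, it remains to compute
$\langle x_YB\rangle$ for $B=\cut(X|Y,P')$.

Expand $B$ as in Eq.~(\ref{eq:double}). By Eq.~(\ref{eq:pcc}) and
Lemma 1, $B$ vanishes at infinity, so its bubble coefficient is zero. We
treat the remaining terms in turn.

First consider the spurious triangle terms. If $D_\Delta$ belongs to the
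corner $P'$, the residue of $B$ still has the argument $\bar X\sh Y$. If
$D_\Delta$ belongs to the other corner, the residue has arguments
$\bar X_1\sh Y_1$ and $\bar X_2\sh Y_2$, where
$\bar X=\bar X_1\bar X_2$ and $Y=Y_1Y_2$. At least one of these two
arguments lies in $F_2$, unless $D_\Delta$ is $D_X$ or $D_Y$. Apart from
those two cases, Lemma 1 shows that the triple cut is bounded at both of
its points at infinity, and so $\tilde c_\Delta=0$.

The vanishing of $B$ at infinity, together with
$k_X\cdot\eta=-k_Y\cdot\eta$, now forces the two remaining vectors to
have a common value $\tilde c$. The sum $D_X+D_Y$ is constant on the cut.
Thus $x_Y\,\tilde c\cdot\ell\,(1/D_X+1/D_Y)$ tends to a constant multiple
of $\tilde c\cdot\eta/k_X\cdot\eta$, whose average is zero.

Next consider a box whose uncut propagators have offsets $r$ and $r'$.
The term $x_Yd/(DD')$ vanishes at infinity. The spurious term tends to a
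multiple of $(k_Y\cdot\eta)(w\cdot\eta)/[(r\cdot\eta)(r'\cdot\eta)]$.
Expand $k_Y$ in $r$, $r'$, and $w$. The first two components average to
zero, because $w$ is orthogonal to $r$ and $r'$. For the third, the
condition $\eta^2=0$ gives
\begin{equation}
\frac{(w\cdot\eta)^2}{(r\cdot\eta)(r'\cdot\eta)}\ \propto\
r'^2\,\frac{r\cdot\eta}{r'\cdot\eta}-2\,r\cdot r'
+r^2\,\frac{r'\cdot\eta}{r\cdot\eta},
\end{equation}
which averages to zero by Eq.~(\ref{eq:avg}).

Only the terms $x_Yc_\Delta/D_\Delta$ remain. Averaging them with
Eq.~(\ref{eq:avg}) gives Eq.~(\ref{eq:bub}). \hfill$\square$

\medskip
Equations~(\ref{eq:tri}), (\ref{eq:node}), and (\ref{eq:bub}) give the
whole chiral contribution in terms of its $d^\pm$, with weights that
depend only on the momenta. Gluon amplitudes in $\mathcal N=1$ and
$\mathcal N=2$ gauge theories with massless matter are built from the
$\mathcal N=4$ and chiral contributions. They are therefore determined at
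one loop by the quadruple cuts of these two contributions, taken over all
orderings.

\subsection{Counting the independent coefficients}

Let $N_p(n)$ be the total number of parameters $\kappa_\pi$ for
partitions into $p$ corners. A massive corner contributes a factor
$(m-2)!$, with exponential generating function
\begin{equation}
h(y)=\sum_{m\ge2}\frac{y^m}{m(m-1)}=y+(1-y)\ln(1-y).
\end{equation}
A massless corner contributes a factor one and is excluded for bubbles.
Hence
\begin{equation}
\sum_nN_2(n)\frac{y^n}{n!}=\frac{h^2}{2},\qquad
\sum_nN_p(n)\frac{y^n}{n!}=\frac{(y+h)^p}{p!}\quad(p=3,4).
\end{equation}
The coefficients of $h$ are positive, fall off as $1/m^2$, and sum to
$h(1)=1$. At large $n$ the count is thus dominated by partitions with one
large corner, and
\begin{equation}
N_2\sim(n-2)!,\qquad N_3\sim2\,(n-2)!,\qquad N_4\sim\tfrac43\,(n-2)! .
\end{equation}

The counts of Ref.~\cite{Chester} are $|S_n^3|$ for triangles and
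$|S_n^2|-n(n-2)!$ for bubbles, where $S_n^k$ is a Stirling number of the
first kind. They grow as $\frac12(n-1)!\ln^2n$ and $(n-1)!\ln n$.
Table~\ref{tab} compares the two counts. Each object counted in
Ref.~\cite{Chester} is a cut function, whose irreducible part has seven
coefficients for a triangle and nine for a bubble~\cite{OPP}, or ten for
either in $D$ dimensions~\cite{GKM}. Each object counted here is a single
number.

\begin{table}
\begin{center}
\begin{tabular}{l|rrrrr}
\hline\hline
$n$ & 4 & 5 & 6 & 7 & 8\\ \hline
Triangle functions, Ref.~\cite{Chester} & 6 & 35 & 225 & 1624 & 13132\\
Triangle numbers $N_3$, scalar loop & 6 & 25 & 105 & 511 & 2940\\ \hline
Bubble functions, Ref.~\cite{Chester} & 3 & 20 & 130 & 924 & 7308\\
Bubble numbers $N_2$, scalar loop & 3 & 10 & 40 & 196 & 1148\\ \hline
Triangles and bubbles, chiral loop & 0 & 0 & 0 & 0 & 0\\
\hline\hline
\end{tabular}
\caption{Triangle and bubble data that must be supplied in addition to
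the higher cuts, for all orderings of $n$ gluons with fixed helicities.}
\label{tab}
\end{center}
\end{table}

\subsection{Completeness of the identities}

We now show that the numbers $\kappa_\pi$ cannot be eliminated, first on
a single cut and then for all cuts together.

\medskip\noindent\textbf{Theorem 4.} \emph{Fix the residues of a reduced
scalar cut in $D$ dimensions, for all orderings within its corners. The
functions with these simple poles that obey Eqs.~(\ref{eq:BCJ}) and
(\ref{eq:pcs}) form an affine space of dimension exactly
$\prod_j(m_j-2)!$.}

\medskip\noindent\emph{Proof.} The difference of two such functions is a
polynomial. By Lemma 1, it is constant on the arguments
$M_{\rho_j}$, and it vanishes if some of these are replaced by elements
of $F_3$. Lemma 3 then gives the upper bound. For the lower bound, it
suffices to construct at each corner solutions $H(P)$ of
Eq.~(\ref{eq:BCJ}) that are linear in $\ell$ and have arbitrary values
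$H(M_\rho)$. Sums of products of these can be added to the cut.

Assign a matrix $T_i$ to each gluon, and define the Berends--Giele
currents of cubic scalar theory by
\begin{equation}
\phi(i)=T_i,\qquad s_P\,\phi(P)=\psum_{XY=P}[\phi(X),\phi(Y)] .
\end{equation}
They satisfy~\cite{FMM}
\begin{equation}
\phi(X\sh Y)=0,\qquad \phi\bigl(S(X,Y)\bigr)=[\phi(X),\phi(Y)] .
\label{eq:phi}
\end{equation}
The following formulas verify this in our conventions and will be used
again below. Let $f(U,V)$ be bilinear and vanish when either argument is
a shuffle of two nonempty words. Set $\hat f(P)=\sum'_{UV=P}f(U,V)$.
Cutting each word of a shuffle in two gives
\begin{align}
\hat f(X\sh Y)&=f(X,Y)+f(Y,X),\nonumber\\
\hat f\bigl(S(X,Y)\bigr)&=2k_X\cdot k_Y\,f(X,Y)
+\psum_{UV=X}\bigl[f(S(U,Y),V)+f(U,S(V,Y))\bigr]\nonumber\\
&\quad+\psum_{UV=Y}\bigl[f(S(X,U),V)+f(U,S(X,V))\bigr].
\label{eq:decon}
\end{align}
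Take $f(U,V)=[\phi(U),\phi(V)]$ and use induction on the length. The
first line vanishes. By the Jacobi identity, the second equals
$(2k_X\cdot k_Y+s_X+s_Y)[\phi(X),\phi(Y)]$. This proves
Eq.~(\ref{eq:phi}).

Now define
\begin{equation}
H(P)=\psum_{XY=P}x_Y\,G(X,Y),\qquad G(X,Y)=\tr\bigl(\phi(X)\phi(Y)\bigr).
\label{eq:H}
\end{equation}
Apply Eq.~(\ref{eq:decon}) with $f(U,V)=x_VG(U,V)$. By Eq.~(\ref{eq:phi})
and cyclicity of the trace, the two primed sums equal $x_Ys_XG(X,Y)$ and
$-x_Xs_YG(X,Y)$. Using $x_X+x_Y=-K^2$, we obtain
\begin{equation}
H(X\sh Y)=-K^2\,G(X,Y),\qquad H\bigl(S(X,Y)\bigr)=K^2D_Y\,G(X,Y).
\end{equation}
Thus $H$ obeys Eq.~(\ref{eq:BCJ}), and
$H(M_\rho)=-K^2\,\tr(\phi(a\rho)T_e)$.

By Eq.~(\ref{eq:phi}) and induction, the currents on $J\setminus\{e\}$
span all nested commutators of the corresponding $m-1$ matrices. For
large generic matrices, this space has dimension $(m-2)!$. Since $\phi$
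vanishes on shuffles, the last step in the proof of Lemma 3 shows that
the $\phi(a\rho)$ already span it. They are therefore linearly
independent, and $T_e$ can be chosen to give the $H(M_\rho)$ any values.
\hfill$\square$

\medskip
One might hope that consistency between different cuts fixes some of the
$\kappa_\pi$. The following example rules this out. Consider Yang--Mills
theory coupled to adjoint scalars with a flavor index, a cubic
interaction, and the quartic interaction obtained by dimensional
reduction~\cite{CGJR}. Its multi-trace trees are obtained from gluon
trees by operators that commute with the Mandelstam invariants, so they
obey Eq.~(\ref{eq:BCJ})~\cite{CSW}. Let an additional scalar, neutral
under flavor, run in the loop. Let each external leg be either the
original gluon or a flavored scalar. The bound (\ref{eq:pcs}) holds, and
a massless corner is either $\varepsilon\cdot\ell$ or zero. Theorem 1
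thus applies to all these amplitudes, with the same coefficients.

Given $\pi$, take its single legs to be gluons and each larger block to
form one flavor trace. The loop carries no flavor, so a cut vanishes
unless each trace lies within one corner. All pentagon cuts therefore
vanish, and $\kappa_{\pi'}=0$ unless $\pi'$ is $\pi$ or is obtained from
it by merging blocks.

For a corner containing exactly one trace and no gluon, the only diagrams
with nonadjacent loop legs join two cubic trees at the quartic vertex.
Hence $A(X|Y)$ is proportional to $G(X,Y)$, and by Lemma 2 the tree is
proportional to $H$. The numbers $\kappa_\pi$ thus take arbitrary values
as we vary the flavors and form linear combinations.

The map from these amplitudes to the full list of parameters is block
triangular, and its diagonal blocks are onto. All $N_2+N_3+N_4$
parameters can therefore be varied independently, with vanishing pentagon
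cuts. No linear relation valid for this class of amplitudes can remove
one of them.

\section{Examples of the relations}
\label{sec:4}

\subsection{A corner with three gluons}

Take $J=\{1,2,3\}$, $M=12\sh3$, and $\Omega=1\sh2\sh3$. Lemma 2 reads
\begin{equation}
s_{123}A(123)=-x_{23}\,A(1\sh23)+x_3\,A(21\sh3).
\end{equation}
We have $21\sh3=\Omega-M$. Equations~(\ref{eq:S1}) and (\ref{eq:step})
give
\begin{equation}
s_{23}A(1\sh23)=s_{12}A(M)+(s_{23}+x_2)A(\Omega).
\end{equation}
Therefore
\begin{equation}
s_{123}A(123)=-\left(x_3+\frac{s_{12}}{s_{23}}\,x_{23}\right)A(M)
+\left(x_3-x_{23}-\frac{x_2\,x_{23}}{s_{23}}\right)A(\Omega).
\end{equation}
For the scalar loop, $A(\Omega)$ vanishes at infinity and $A(M)$ is
bounded. A one-mass box or triangle with this corner needs only the limit
of $A(M)$ in addition to the higher cuts. The relations of
Refs.~\cite{Chester,PTB} need two complete cut functions.

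\subsection{A triangle relation}

Consider six gluons with corners $\{1,2\}$, $\{3,4\}$, and $\{5,6\}$.
Each ordering has a single splitting $\alpha$. Let $c^\gamma$ and
$d^\gamma_\nu$ be the sums of coefficients over the eight orderings
within the corners. Equation~(\ref{eq:tri}) becomes
\begin{gather}
c(12,34,56)=-\Pi_0\,c^\gamma-\sum_\nu d^\gamma_\nu\,
\frac{\Pi_+(t_\nu)-\Pi_-(t_\nu)}{t_\nu D_\nu'(t_\nu)},\nonumber\\
\Pi=\frac{(2\ell_1\cdot k_2)(2\ell_2\cdot k_4)(2\ell_3\cdot k_6)}
{s_{12}s_{34}s_{56}} .
\end{gather}
The other seven orderings follow by replacing $k_2$ with $k_1$, $k_4$
with $k_3$, or $k_6$ with $k_5$ in $\Pi$. The sum over orderings turns
the gluons into photons. Thus the only input beyond the boxes is
$c^\gamma$, the three-mass triangle coefficient of the six-photon
amplitude. For the chiral loop it vanishes.

\subsection{A bubble relation}

We finally compute two chiral bubbles from boxes alone. Take the
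helicities $1^-,2^+,3^-,4^+$, and write $s=s_{12}$, $t=s_{23}$, and
$u=s_{13}$. We normalize the coefficients so that the $\mathcal N=4$ box
coefficient is
\begin{equation}
\mathcal K=-st\,A^{\rm tree}(1,2,3,4)=-su\,A^{\rm tree}(2,1,3,4).
\end{equation}
The chiral box coefficients are~\cite{BBDP}
\begin{equation}
d(1,2,3,4)=\mathcal K\,\frac{st}{2u^2},\qquad d(2,1,3,4)=0 .
\end{equation}

Consider the double cut with corners $\{1,2\}$ and $\{3,4\}$. The
ordering $(12,34)$ has two triangles, with $r_\Delta=k_1$ and
$r_\Delta=-k_4$. For both of them $D(\ell_0)=t$, so Eq.~(\ref{eq:node})
gives $c_\Delta=-\mathcal Ks/(2u^2)$. The triangles of the ordering
$(21,34)$ vanish. Hence $c_\Delta(1|2,34)=\mathcal Ks/(2u^2)$ for these
two values of $r_\Delta$. The weights in Eq.~(\ref{eq:bub}) are
\begin{equation}
\frac{(k_2\cdot k_1)_\perp}{(k_1\cdot k_1)_\perp}=-1,\qquad
-\frac{(k_2\cdot k_4)_\perp}{(k_4\cdot k_4)_\perp}=\frac{s+2u}{s},
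\end{equation}
and their sum is $2u/s$. For the ordering $(21,34)$ we replace $k_2$ by
$k_1$, which reverses both signs. We find
\begin{equation}
b(12,34)=\frac{\mathcal K}{su}=-\frac tu\,A^{\rm tree}(1,2,3,4),\qquad
b(21,34)=-\frac{\mathcal K}{su}=A^{\rm tree}(2,1,3,4).
\end{equation}
These agree with the known amplitudes~\cite{BDDK2,BernMorgan}. As a
check, adding the $t$-channel coefficient $-(s/u)A^{\rm tree}(1,2,3,4)$
to $b(12,34)$ gives the tree amplitude, as the ultraviolet pole requires.
The ordering $(2,1,3,4)$ has no box and no triangle of its own. Its
bubble is fixed entirely by the box of the other ordering.

\section{Conclusions}
\label{sec:5}

Combined with power counting, the BCJ relations connect the coefficients
of different one-loop integrals. For supersymmetric loops they give all
triangles and bubbles in terms of quadruple cuts. For the scalar part of
QCD they leave $\prod_j(m_j-2)!$ numbers for each partition of the gluons
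into corners. These numbers and the pentagon cuts also fix the rational
terms.

The results have three limitations. We have not reduced the number of
pentagon cuts or, when working strictly in four dimensions, the number of
box coefficients. The completeness argument concerns the integrand and
relations that follow from Eq.~(\ref{eq:BCJ}) and power counting, so it
does not exclude further identities for particular helicities. Finally,
the relations mix many orderings, and we have not studied whether they
speed up a numerical calculation.

It would be useful to extend the analysis to external quarks, for which
fewer BCJ relations hold. Lemmas 2 and 3 are tree-level statements, so
they also apply at higher loops to any corner with two loop legs.

\begin{thebibliography}{99}

\bibitem{KK} R.~Kleiss and H.~Kuijf, Nucl.\ Phys.\ B {\bf 312}, 616 (1989).

\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco, and H.~Johansson, arXiv:0805.3993.

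\bibitem{BDV} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard, and P.~Vanhove,
arXiv:0907.1425.

\bibitem{Stieberger} S.~Stieberger, arXiv:0907.2211.

\bibitem{CDF} Y.-X.~Chen, Y.-J.~Du, and B.~Feng, arXiv:1101.0009.

\bibitem{BDDK1} Z.~Bern, L.~J.~Dixon, D.~C.~Dunbar, and D.~A.~Kosower,
arXiv:hep-ph/9403226.

\bibitem{BDDK2} Z.~Bern, L.~J.~Dixon, D.~C.~Dunbar, and D.~A.~Kosower,
arXiv:hep-ph/9409265.

\bibitem{BCF} R.~Britto, F.~Cachazo, and B.~Feng, arXiv:hep-th/0412103.

\bibitem{OPP} G.~Ossola, C.~G.~Papadopoulos, and R.~Pittau,
arXiv:hep-ph/0609007.

\bibitem{Forde} D.~Forde, arXiv:0704.1835.

\bibitem{BernMorgan} Z.~Bern and A.~G.~Morgan, arXiv:hep-ph/9511336.

\bibitem{GKM} W.~T.~Giele, Z.~Kunszt, and K.~Melnikov, arXiv:0801.2237.

\bibitem{Badger} S.~D.~Badger, arXiv:0806.4600.

\bibitem{BDSV} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard, T.~S{\o}ndergaard,
and P.~Vanhove, arXiv:1003.2403.

\bibitem{Chester} D.~Chester, ``BCJ Relations for One-Loop QCD Integral
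Coefficients,'' arXiv:1601.00235.

\bibitem{PTB} A.~Primo and W.~J.~Torres Bobadilla, ``BCJ Identities and
$d$-Dimensional Generalized Unitarity,'' arXiv:1602.03161.

\bibitem{BI1} R.~H.~Boels and R.~S.~Isermann, arXiv:1109.5888 and
arXiv:1110.4462.

\bibitem{BI2} R.~H.~Boels and R.~S.~Isermann, arXiv:1212.3473.

\bibitem{DFF} Y.-J.~Du, B.~Feng, and C.-H.~Fu, arXiv:1110.4683 and
arXiv:1111.5691.

\bibitem{OTV} A.~Ochirov, P.~Tourkine, and P.~Vanhove, arXiv:1707.05775.

\bibitem{BMOO} S.~Badger, G.~Mogull, A.~Ochirov, and D.~O'Connell,
arXiv:1507.08797.

\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng, and E.~Witten,
arXiv:hep-th/0501052.

\bibitem{BBCF} R.~Britto, E.~Buchbinder, F.~Cachazo, and B.~Feng,
arXiv:hep-ph/0503132.

\bibitem{Ochirov} A.~Ochirov, arXiv:1311.1491.

\bibitem{ACK} N.~Arkani-Hamed, F.~Cachazo, and J.~Kaplan, arXiv:0808.1446.

\bibitem{FMM} H.~Frost, C.~R.~Mafra, and L.~Mason, arXiv:2012.00519.

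\bibitem{CGJR} M.~Chiodaroli, M.~G\"unaydin, H.~Johansson, and R.~Roiban,
arXiv:1408.0764.

\bibitem{CSW} C.~Cheung, C.-H.~Shen, and C.~Wen, arXiv:1705.03025.

\bibitem{BBDP} S.~J.~Bidder, N.~E.~J.~Bjerrum-Bohr, D.~C.~Dunbar, and
W.~B.~Perkins, arXiv:hep-th/0502028.

\end{thebibliography}

\end{document}
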